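\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\fh}{\mathfrak h}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Harmonic balls in critical Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hele-Shaw obstacle problem with a point source for the critical
($\gamma=2$) Liouville measure. We show that, unlike for $\gamma<2$, there is no
continuously growing family of regular open harmonic balls, and we prove existence
and uniqueness of finely open ones. Their closures are nowhere dense continua of
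positive area, and they are the limits of the subcritical harmonic balls as
$\gamma\uparrow2$. The proofs combine the domination principle with a description
of the field near a typical point in terms of a Bessel process.
\end{abstract}

\section{Introduction}

Let $h$ be a whole-plane Gaussian free field (GFF) and let $\mu$ be its critical
Liouville measure, formally $\mu=e^{2h}dx$. Given $z\in\C$ and $t>0$, we look for
a bounded set $\Lambda$ and a function $v$ such that
\begin{equation}\label{eq:main}
\Delta v=2\pi(\mu\1_\Lambda-t\delta_z),\qquad v\ge0,\qquad \Lambda=\{v>0\}.
\end{equation}
This is the weak form of Hele-Shaw flow with a source at $z$. A solution satisfies
$\mu(\Lambda)=t$ and
\begin{equation}\label{eq:mvp}
\int_\Lambda f\,d\mu=\mu(\Lambda)f(z)
\quad\text{for all $f$ harmonic near }\overline\Lambda .
\end{equation}
An open set containing $z$ with property \eqref{eq:mvp} is called a harmonic ball.

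For measures with a nondegenerate density, \eqref{eq:main} belongs to the theory of
quadrature domains and partial balayage (see \cite{GS,Sakai,SS}, and \cite{GR,HS}
for surfaces; for related uniqueness questions see \cite{AB}). The subcritical
Liouville measures $e^{\gamma h}dx$, $0<\gamma<2$, were treated by Bou-Rabee and
Gwynne \cite{BG1}. They proved that around every point there is a unique family of
open harmonic balls which grows continuously from that point, each ball being the
interior of its closure and having a boundary of zero mass. In \cite{BG2} they
showed that these balls are the scaling limits of internal DLA on mated-CRT maps.
Their construction relies on polynomial bounds for the mass of small discs, which
make $v$ continuous. For $\gamma=2$ the mass of discs has only a logarithmic
modulus of continuity \cite{BK2}, and we know of no earlier result on harmonic balls
in this case.

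Our aim is to settle existence and uniqueness for $\gamma=2$. The first finding is
that the theorem of \cite{BG1} is false there (Theorem \ref{th:none}). The reason
is that the logarithmic potential of $\mu$ is infinite on a dense set, while the
inequality $v\ge0$ forces the potential of $\mu\1_\Lambda$ to be finite off $z$.
Thus a solution of \eqref{eq:main} cannot contain any disc, and $\Lambda$ has to be
sought among sets which are open in the fine topology.

In that class the problem is well posed. Almost surely, for all $z$ and $t$ at
once, \eqref{eq:main} has a unique solution $\Lambda_t$, and its closure $K_t$
grows continuously from $\{z\}$ (Theorem \ref{th:exist}). The set $K_t$ is a
nowhere dense continuum of positive area (Theorem \ref{th:geom}). In particular
$\partial\Lambda_t$ has Hausdorff dimension $2$ and carries the whole mass of the
ball. The points never reached by the flow form a polar set, which is nevertheless
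dense. Finally, with the natural normalization of mass, the closed balls of
\cite{BG1} converge to $K_t$ as $\gamma\uparrow2$ (Theorem \ref{th:limit}). This
also gives new information for $\gamma<2$: the largest disc inside a harmonic ball
shrinks to a point as $\gamma\uparrow2$.

The main difficulty is to show that no mass is deposited on $\{v=0\}$. In
\cite{BG1} this is deduced from a Harnack-type estimate and a density argument, the
iteration behind the former going back to \cite{DLYY}. We follow the same general
plan, but replace the volume bounds by the existence, in every small disc, of a
piece of $\mu$ with controlled potential. The density argument needs scales at
which $\mu$ is well spread around a typical point. We find them at the last passage
times of the Bessel process which describes the field near such a point, a
description introduced in \cite{DRSV1}. Points of infinite potential are obtained
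from the tail estimate of \cite{Wong} and the Seneta--Heyde normalization, in the
spirit of the study of the modulus of continuity in \cite{BK1,BK2}.

Problem 2 of \cite{BG1} asks for the dimension of the boundary of a harmonic ball.
We answer its Euclidean part at the endpoint $\gamma=2$ only, and say nothing about
the value for $\gamma<2$. We also do not exclude individual open sets which satisfy
\eqref{eq:mvp} but for which the function $v$ changes sign.

\section{Preliminaries}

Below, $B_r(x)$ is an open disc, $B_r=B_r(0)$, and
$A=\{1/4\le|x|\le3/4\}$. Measures are nonnegative and Radon, and $m(y+r\cdot)$ is
the measure $E\mapsto m(y+rE)$. A dyadic number is a number $2^{-k}$. The letters
$c,C$ denote positive constants.

\subsection{Potentials}

For $0<\delta\le1$ put
\[
U^m(x)=\int\log\frac1{|x-y|}\,m(dy),\qquad
V^m_\delta(x)=\int_{B_\delta(x)}\log\frac1{|x-y|}\,m(dy),\qquad V^m=V^m_1,
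\]
the first for compactly supported $m$. The Riesz measure of a subharmonic function
$v$ is $\Delta v/2\pi$. For a disc $D$ we write $G=G_D$ for its Green function,
normalized so that $G(x,y)+\log|x-y|$ is harmonic, and $G_z=G(z,\cdot)$. If $D$ has
radius $r$, then $G(x,y)\le\log(2r/|x-y|)$. We will often use the domination
principle \cite[1.V.10]{Doob}:
\begin{enumerate}
\item[(D)] If $G\alpha<\infty$ and $G\alpha\le w$ hold $\alpha$-a.e., where
$w\ge0$ is superharmonic in $D$, then $G\alpha\le w$ everywhere in $D$.
\end{enumerate}
In particular, the restriction of a finite measure $m$ to $\{Gm\le n\}$ has Green
potential at most $n$.

We say that $\overline B_\rho(x)$ is \emph{charged} by $m$ if it carries a measure
$\sigma\le m$ such that
\begin{equation}\label{eq:charged}
\sigma(\C)=\rho^{22},\qquad U^\sigma\le3\rho^{22}\log(1/\rho)\ \text{ on }\C .
\end{equation}
For a compact set $F$, let $\varrho(m,F)$ be the largest dyadic $\rho\le2^{-30}$
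such that $\overline B_{\rho'}(x)$ is charged by $m$ for all $x\in F$ and all
dyadic $\rho'\le\rho$. If there is no such $\rho$, put $\varrho(m,F)=0$. By weak
compactness and lower semicontinuity of potentials, being charged is a closed
condition on $m$. Hence $\varrho(\cdot,F)$ is a Borel function.

\subsection{Gaussian free field}

The facts in this subsection are standard (see \cite{BP}). Let $h_r(x)$ be the
jointly continuous version of the circle average. We normalize $h$ by $h_1(0)=0$,
so that $h_s(x)$ has variance $\log(1/s)$ if $B_s(x)\subset B_1$. For fixed $y,r$
the field $h(y+r\cdot)-h_r(y)$ has the law of $h$. Put
\[
h^y=h(y+\cdot)-h_1(y),\qquad Y_u(y)=h_{e^{-u}}(y)-h_1(y).
\]
Then $Y(y)$ is a standard Brownian motion. The lateral part
$h^\dagger=h-h_{|\cdot|}(0)$ is independent of the radial part $h_{|\cdot|}(0)$,
and its law is invariant under dilations.

If $B_s(x_i)$ are disjoint discs which do not meet the unit circle, then
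\begin{equation}\label{eq:markov}
h=h^i\big((\cdot-x_i)/s\big)+\fh^i\quad\text{in }B_s(x_i).
\end{equation}
Here the $h^i$ are independent copies of the zero-boundary GFF $h^0$ on $B_1$. They
are independent of the harmonic functions $\fh^i$, and $\fh^i(x_i)=h_s(x_i)$.

For $s\le1$, with $\fh$ the harmonic part of $h$ in $B_s(x)$, let
\[
\Theta(x,s)=\sup_{\substack{|x'-x|\le2s\\ s/e\le r\le s}}|h_r(x')-h_s(x)|
+\sup_{B_{s/2}(x)}|\fh-h_s(x)|+\sup_{|x'-x|\le1}|h_1(x')-h_1(x)| .
\]
Each term is the supremum of a continuous Gaussian process whose law does not depend
on $(x,s)$. Therefore
\begin{equation}\label{eq:osc}
P(\Theta(x,s)>\ell)\le Ce^{-c\ell^2}.
\end{equation}
The same bound holds for $P$ weighted by $e^{2Y_u(x')-2u}$, where $u=\log(1/s)$ and
$|x'-x|\le2s$. Indeed, up to a constant this weighting shifts $h$ by
$2\log\big((|\cdot-x'|\vee1)/(|\cdot-x'|\vee s)\big)$, which changes $\Theta(x,s)$
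by a bounded amount.

\subsection{Liouville measures}

For $g=h$ or $g=h^0$, the limits
\[
\mu_g=\lim_{\varepsilon\to0}\sqrt{\log(1/\varepsilon)}\,\varepsilon^2
e^{2g_\varepsilon(x)}dx,\qquad
\mu^\gamma_g=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}
e^{\gamma g_\varepsilon(x)}dx\quad(\gamma<2)
\]
exist vaguely in probability. They have no atoms and are positive on nonempty open
sets (for the critical case see \cite{DRSV1,DRSV2,HRV,Pow}). We take the limits
along a fixed sequence for which they exist almost surely. Then $\mu_g$ is a
measurable function of $g$ which commutes with all translations, and
$\mu_{g+f}=e^{2f}\mu_g$ for every continuous $f$. For fixed $y,r$,
\begin{equation}\label{eq:scale}
\mu_g(y+r\cdot)=r^4\mu_{g(y+r\cdot)}\quad\text{a.s.}
\end{equation}
For $\mu_g^\gamma$ the same rules hold with $e^{\gamma f}$ and $r^q$, where
$q=2+\gamma^2/2$. We write $\mu=\mu_h$ and
\[
m^\gamma_g=\frac{\mu^\gamma_g}{\sqrt{2\pi}\,(2-\gamma)},\qquad m^\gamma=m^\gamma_h .
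\]
The measure $\lambda=|x|^{-4}\mu_{h^\dagger}$ on $\C\setminus\{0\}$ satisfies
$\lambda(r\cdot)\overset d=\lambda$ for all $r>0$.

We need two further results. By \cite[Theorem 1.1]{Wong}, the variable
$W=\mu_{h^0}(B_{1/2})$ satisfies $P(W>x)\sim c/x$ as $x\to\infty$. Hence
\begin{equation}\label{eq:tail}
P(W>x)\ge c\,(1\wedge x^{-1}),\qquad x>0 .
\end{equation}
By \cite{APS},
\begin{equation}\label{eq:aps}
m^\gamma\to\mu\quad\text{vaguely in probability as }\gamma\uparrow2 .
\end{equation}
(The result is stated there for the zero-boundary field, with the derivative
normalization $\sqrt{\pi/2}\,\mu$. It passes to $h$ because locally the two fields
differ by a harmonic function.)

\section{Critical Liouville measure}

The analysis of \eqref{eq:main} uses only the following properties of a measure
$m$ on $\C$.
\begin{enumerate}
\item[(H1)] $V^m<\infty$ $m$-a.e.
\item[(H2)] $\varrho(m,F)>0$ for every compact set $F$.
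\item[(H3)] For $m$-a.e.\ $y$ there are $\Gamma<\infty$, $r_n\to0$ and $a_n>0$ such
that the measures $m_n=m(y+r_n\cdot)/a_n$ satisfy $m_n(B_1)\le\Gamma$ and
$\varrho(m_n,A)\ge1/\Gamma$.
\item[(H4)] There are $R_n\to\infty$ and $a_n>0$ such that
$a_n\,\varrho\big(m(R_n\cdot)/a_n,A\big)^{22}\to\infty$.
\item[(H5)] The set $\{V^m=\infty\}$ is dense.
\end{enumerate}
In this section we show that $\mu$ has all five almost surely. Property (H1) is
essentially contained in \cite{RV}, and Lemmas \ref{lm:barrier} and \ref{lm:root}
are versions of known facts (cf.\ \cite{DRSV1,HRV}). We prove them in the form
needed later.

\subsection{The field near a typical point}

For $\beta\ge1$ let $\Omega_\beta$ be the event that $Y_u(y)<2u+\beta$ for all
$u\ge0$ and $y\in\overline B_{1/2}$.

\begin{lemma}\label{lm:barrier}
$P(\Omega_\beta^c)\le C\beta e^{-2\beta}$.
\end{lemma}
\begin{proof}
For each $n\ge0$ fix an $e^{-n}$-net of $\overline B_{1/2}$ with at most $Ce^{2n}$
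points. On $\Omega_\beta^c$, let $\tau$ be the first time at which
$Y_\tau(x')=2\tau+\beta$ for some $x'\in\overline B_{1/2}$. Let
$n=\lfloor\tau\rfloor$ and let $x$ be a point of the $n$-th net within distance
$e^{-n}$ of $x'$. Then $Z_u=\beta+2u-Y_u(x)$ is nonnegative on $[0,n]$, and
$Z_n\le\Theta(x,e^{-n})$.

Under $\tilde P=e^{2Y_n(x)-2n}P$ the process $Z$ is a Brownian motion on $[0,n]$
started at $\beta$, and $P=e^{-2n-2\beta+2Z_n}\tilde P$. By the reflection
principle,
\[
\tilde P(Z\ge0\text{ on }[0,n],\,Z_n<k)\le C\beta k^2(n+1)^{-3/2}.
\]
Split according to $k-1\le Z_n<k$, and apply H\"older's inequality and the weighted
form of \eqref{eq:osc}. This gives
\[
P(\Omega^c_\beta)\le Ce^{-2\beta}\sum_{n\ge0}\sum_{k\ge1}e^{2k}
\big(\beta k^2(n+1)^{-3/2}\big)^{3/4}e^{-ck^2}\le C\beta e^{-2\beta}.\qedhere
\]
\end{proof}

Let $Z$ be a three-dimensional Bessel process started at $\beta$ and independent of
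$h$. Let $h^*$ be obtained from $h$ by replacing $h_{e^{-u}}(0)$, $u\ge0$, with
$2u+\beta-Z_u$. Then
\begin{equation}\label{eq:star}
\mu_{h^*}(dx)=e^{2\beta-2Z_{\log(1/|x|)}}\lambda(dx)\quad\text{on }B_1\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lm:root}
For every measurable $\Phi\ge0$ on distributions in $\C\setminus\{0\}$,
\begin{equation}\label{eq:root}
E\Big[\1_{\Omega_\beta}\int_{B_{1/2}}\Phi(h^y)e^{-2h_1(y)}\mu(dy)\Big]
\le C\beta\,E\Phi(h^*).
\end{equation}
\end{lemma}
\begin{proof}
By a monotone class argument we may assume that $\Phi$ is a bounded continuous
function of the integrals of the field against finitely many test functions
supported in $\{|x|\ge e^{-u_0}\}$. Then $y\mapsto\Phi(h^y)e^{-2h_1(y)}$ is
continuous. Since $h^y\overset d=h$, Fatou's lemma bounds the left-hand side by
\[
|B_{1/2}|\limsup_{T\to\infty}\sqrt T\,
E\big[\Phi(h)e^{2Y_T(0)-2T};\ Y_u(0)<2u+\beta\text{ for }u\le T\big].
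\]
Under the exponential weight, $Z'_u=\beta+2u-Y_u(0)$ is a Brownian motion on
$[0,T]$, independent of $h^\dagger$ and of the radial part outside $B_1$. Given the
path up to time $u_0$, on the event that it is positive there, the probability that
it stays positive until $T$, multiplied by $\sqrt T$, tends to
$\sqrt{2/\pi}\,Z'_{u_0}$. For $T\ge2u_0$ this product is at most $CZ'_{u_0}$.
Weighting by $\beta^{-1}Z'_{u_0}\1_{\{Z'>0\text{ on }[0,u_0]\}}$ turns $Z'$ into
the Bessel process, and \eqref{eq:root} follows.
\end{proof}

By Lemmas \ref{lm:barrier} and \ref{lm:root} and translation invariance, a
measurable property which $h^*$ has almost surely, for every $\beta$, is almost
surely shared by $h^y$ for $\mu$-a.e.\ $y\in\C$. We refer to this as the transfer
principle. Note that $\mu(y+\cdot)=e^{2h_1(y)}\mu_{h^y}$.

\begin{lemma}\label{lm:H1}
Let $S_j=\{e^{-j-1}\le|x|<e^{-j}\}$. For a three-dimensional Bessel process $Z$
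with any starting point,
\begin{equation}\label{eq:sum}
\sum_{j\ge0}(j+1)\lambda(S_j)\exp\Big(-\min_{[j,j+1]}Z\Big)<\infty\quad\text{a.s.}
\end{equation}
Moreover, $\mu$ satisfies {\rm(H1)} almost surely.
\end{lemma}
\begin{proof}
Take $\Phi=1$ and $\beta=\log x$ in Lemmas \ref{lm:barrier} and \ref{lm:root}. As
$\sup_{B_{1/2}}|h_1|$ has a Gaussian tail, we get
$P(\mu(B_{1/2})>x)\le Cx^{-c}$. Cover $S_0$ by finitely many translates of
$B_{1/2}$. Since the radial part on $S_0$ also has a Gaussian tail, we get
$E\lambda(S_0)^p<\infty$ for some $p>0$. The variables $\lambda(S_j)$ are
identically distributed, so $\lambda(S_j)\le\exp(j^{1/4})$ for all large $j$. Also
$Z_u\ge u^{1/3}$ for all large $u$. This proves \eqref{eq:sum}. By \eqref{eq:star},
$\int_{B_1\setminus\{0\}}\log(1/|x|)\,d\mu_{h^*}<\infty$. Since $\mu$ has no atoms,
the transfer principle gives (H1).
\end{proof}

\subsection{Charged discs}

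\begin{lemma}\label{lm:H2}
Almost surely, $a\mu$ satisfies {\rm(H2)} for every $a>0$.
\end{lemma}
\begin{proof}
By translation invariance it suffices to show that almost surely, for all small
dyadic $\rho$, every disc $\overline B_\rho(x')$ with $|x'|\le1/2$ is charged by
$\rho\mu$.

By (H1), (D) and \eqref{eq:markov} in $B_1$, the restriction of $\mu_{h^0}$ to
$B_{1/2}$ almost surely dominates a nonzero measure with potential bounded above.
Hence for some $\kappa>0$ the following event has probability at least $1/2$:
\begin{equation}\label{eq:kappa}
\overline B_{1/2}\text{ carries a measure }\sigma^0\le\mu_{h^0}\text{ with }
\sigma^0(\C)=\kappa\text{ and }U^{\sigma^0}\le1 .
\end{equation}
Put $s=\rho^2$. For each $x\in\frac\rho2\mathbb Z^2\cap B_{3/4}$ choose $1/\rho$
disjoint discs $B_s(x_i)$ in $B_{\rho/2}(x)$. The probability that
\eqref{eq:kappa} fails for all the corresponding fields $h^i$ is at most
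$2^{-1/\rho}$. For each of these discs, by \eqref{eq:osc},
\[
P\Big(\inf_{B_{s/2}(x_i)}\fh^i<-3\log(1/s)\Big)\le Cs^4 .
\]
There are at most $C\rho^{-3}$ discs in all, so the total probability of failure is
summable over dyadic $\rho$.

Thus for small $\rho$ every $\overline B_\rho(x')$ contains a disc $B_s(x_i)$ for
which $h^i$ satisfies \eqref{eq:kappa} and $e^{2\fh^i}\ge s^6$ on $B_{s/2}(x_i)$.
Let $\sigma'$ be the image of $\sigma^0$ under $w\mapsto x_i+sw$. By
\eqref{eq:scale}, $\mu\ge\rho^{20}\sigma'$. Also
$U^{\sigma'}\le1+2\kappa\log(1/\rho)$. For small $\rho$ the measure
$\sigma=\kappa^{-1}\rho^{22}\sigma'$ satisfies \eqref{eq:charged} and
$\sigma\le\rho\mu$.
\end{proof}

\begin{lemma}\label{lm:H3}
Almost surely, $\mu$ satisfies {\rm(H3)} and {\rm(H4)}.
\end{lemma}
\begin{proof}
In \eqref{eq:star}, let $L_n$ be the last passage time of $Z$ at an integer level
$n>\beta$. Then $L_n\to\infty$, and by Williams' decomposition
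\cite[Ch.~VI, \S3]{RY} the process $Z_{L_n+\cdot}-n$ is a three-dimensional Bessel
process started at $0$. The measure $\lambda$ is independent of $Z$ and its law is
dilation invariant. Hence the measures
\[
m_n=e^{2n-2\beta}\mu_{h^*}(e^{-L_n}\cdot)\quad\text{on }B_1\setminus\{0\}
\]
all have the law of $\hat m(dx)=e^{-2\hat Z_{\log(1/|x|)}}\lambda(dx)$, where
$\hat Z$ is a Bessel process started at $0$ and independent of $h$.

The measure $\hat m$ is finite by \eqref{eq:sum}. Near $A$ it dominates a positive
multiple of $\mu$, so $\varrho(\hat m,A)>0$ by Lemma \ref{lm:H2}. The variables
$\Gamma_n=m_n(B_1\setminus\{0\})+1/\varrho(m_n,A)$ are therefore finite and
identically distributed. By Fatou's lemma, $\liminf_n\Gamma_n<\infty$ almost
surely. This is a measurable property of $h^*$, so the transfer principle gives
(H3).

Next, put $a_R=R^4e^{2h_R(0)}$. By \eqref{eq:scale}, $\mu(R\cdot)/a_R$ has the law
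of $\mu$, and $a_R\to\infty$ in probability. So
$a_R\,\varrho(\mu(R\cdot)/a_R,A)^{22}\to\infty$ in probability, and hence almost
surely along a sequence. This is (H4).
\end{proof}

\subsection{Points of infinite potential}

\begin{lemma}\label{lm:H5}
Almost surely, $\mu$ satisfies {\rm(H5)}.
\end{lemma}
\begin{proof}
Let $s=e^{-T}$ with $T$ large. Let $x_i$ run through $2s\mathbb Z^2\cap B_{1/2}$,
and let $Q_i$ be the square of side $2s$ centred at $x_i$. Apply \eqref{eq:markov}
to the discs $B_s(x_i)$, and put $b_i=s^4\inf_{B_{s/2}(x_i)}e^{2\fh^i}$. Then
\[
\mu(B_{s/2}(x_i))\ge b_iW_i ,
\]
where the $W_i$ are independent copies of $W$, independent of $(b_i)$.

Put $\ell=\frac1{16}\log T$ and $I_i=\int_{Q_i}e^{2Y_T(x)-2T}dx$. If
$\Theta(x_i,s)\le\ell$, then $I_i\le4T^{1/8}b_i\sup_{B_1}e^{-2h_1}$. By the weighted
form of \eqref{eq:osc},
\[
E\sum_iI_i\1_{\{\Theta(x_i,s)>\ell\}}\le Ce^{-c\ell^2}=o(1/T).
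\]
The squares $Q_i$ cover $B_{1/4}$. So, by the definition and positivity of $\mu$,
the variables $\sqrt T\sum_iI_i$ are bounded away from zero in probability. It
follows that $T^{3/4}\sum_ib_i\ge1$ with probability tending to one. On this event,
by \eqref{eq:tail}, the conditional probability given $(b_i)$ that
$b_iW_i>T^{-3/4}$ for some $i$ is at least
\[
1-\exp\Big(-c\sum_i1\wedge(T^{3/4}b_i)\Big)\ge1-e^{-c}.
\]
For such an $i$ we have $V^\mu(x_i)\ge T^{1/4}$. Letting $T\to\infty$, we see that
with some probability $p>0$ the function $V^\mu$ is unbounded on $B_{1/2}$.

Local unboundedness of the potential is not affected by a continuous positive
density or by a dilation. So, with probability $p$, the potential of
$\mu_{h^0}\1_{B_{3/4}}$ is unbounded on $B_{1/2}$. Apply \eqref{eq:markov} to $N$
small discs inside a given disc $B$, and let $N\to\infty$. We find that $V^\mu$ is
almost surely unbounded on $B$. Since $V^\mu$ is lower semicontinuous, the sets
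$\{V^\mu>n\}$ are almost surely open and dense. Baire's theorem gives (H5).
\end{proof}

\section{Obstacle problem}

This section is deterministic.

\subsection{Existence and comparison in a disc}

\begin{definition}
Let $D$ be a disc, $z\in D$ and $t>0$. A pair $(v,\nu)$ solves OP$(D,m,z,t)$ if
$\nu$ is a measure on $D$ with $\nu\le m$, the function $v=tG_z-G\nu$ is
nonnegative on $D\setminus\{z\}$, and $\nu=m$ on $\{v>0\}$.
\end{definition}

The next proposition is a form of partial balayage (cf.\ \cite{GS}).

\begin{proposition}\label{pr:op}
Assume that $m$ satisfies {\rm(H1)}. Then {\rm OP}$(D,m,z,t)$ has a unique solution
$(v,\nu)$. If $m'\le m$, $t'\ge t$ and $(v',\nu')$ solves {\rm OP}$(D,m',z,t')$,
then $v\le v'$.
\end{proposition}
\begin{proof}
We begin with the comparison, which implies uniqueness. Put
$\alpha=(\nu'-\nu)^+$. Off $z$ all the potentials below are finite, and
\[
v-v'=G\alpha-G(\nu'-\nu)^--(t'-t)G_z .
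\]
At $\alpha$-a.e.\ point the density $d\nu/dm$ is less than one. There $v=0$, and so
$v-v'\le0$. Since $m$ has no atoms, (D) gives $v\le v'$ everywhere.

Suppose now that $Gm$ is bounded. The functional
\[
J(f)=\frac12\int_D G(fm)f\,dm-t\int_D G_zf\,dm
\]
is convex and continuous on the weakly compact set
$\{0\le f\le1\}\subset L^2(D,m)$. Let $f$ be a minimizer, $\nu=fm$ and
$v=tG_z-G\nu$. The first-order conditions say that, $m$-a.e., $v\le0$ on $\{f<1\}$
and $v\ge0$ on $\{f>0\}$. By (D), $v\ge0$ everywhere. So $(v,\nu)$ is a solution.

In general let $m_n$ be the restriction of $m$ to $E_n=\{Gm\le n\}$, and let
$(v_n,f_nm)$ be the solution for $m_n$. The functions $v_n$ decrease to a function
$v\ge0$ which is subharmonic off $z$. Along a subsequence, $f_n\to f$ weakly$^*$ in
$L^\infty(m)$. Then $v=tG_z-G(fm)$ wherever $Gm<\infty$, and hence everywhere off
$z$, both sides being subharmonic. On $\{v>0\}$ we have $v_n>0$, so $f_n=\1_{E_n}$
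there $m$-a.e. By (H1), $f=1$ $m$-a.e.\ on $\{v>0\}$.
\end{proof}

\subsection{Vanishing of solutions}

A \emph{local solution} for $m$ in an open set is a subharmonic function $v\ge0$
whose Riesz measure $\nu$ satisfies $m\1_{\{v>0\}}\le\nu\le m$. If $v$ is a local
solution for $m$, then $v(y+r\cdot)/a$ is one for $m(y+r\cdot)/a$.

\begin{lemma}\label{lm:decay}
Let $\rho\le2^{-30}$, and let $v$ be subharmonic in $B_{4\rho}(x)$ with
$0\le v\le M$. Assume that $\overline B_\rho(x)$ is charged by $m$ and that
$m(\overline B_\rho(x)\cap\{v>0\})\le\rho^{22}/2$. Then
\[
v(x)\le\Big(1-\frac1{6\log(1/\rho)}\Big)M .
\]
\end{lemma}
\begin{proof}
Take $\sigma$ as in \eqref{eq:charged} and put $\sigma_0=\sigma\1_{\{v=0\}}$. Its
mass is at least $\rho^{22}/2$. With $G$ the Green function of $B_{4\rho}(x)$,
\[
G\sigma_0\le G\sigma\le U^\sigma\le3\rho^{22}\log(1/\rho),\qquad
G\sigma_0(x)\ge\tfrac12\rho^{22}\log4 .
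\]
The nonnegative superharmonic function $M-v$ equals $M$ $\sigma_0$-a.e. By (D),
$M-v\ge M\,G\sigma_0/(3\rho^{22}\log(1/\rho))$. It remains to evaluate this at $x$.
\end{proof}

\begin{lemma}\label{lm:vanish}
Let $\rho$ be dyadic and $r=30\sqrt\rho$. Assume that
$\rho\le\varrho(m,\overline B_r(x))$. If $v$ is a local solution for $m$ in
$B_r(x)$ and $v\le\rho^{22}/2$ there, then $v(x)=0$.
\end{lemma}
\begin{proof}
Put $\rho_k=2^{-k}\rho$ and $M(r')=\sup_{B_{r'}(x)}v$. Suppose that
$M(r')\le\rho_k^{22}/2$ and $|x'-x|<r'-4\rho_k$. The Riesz decomposition of $v$ in
$B_{4\rho_k}(x')$ gives
\[
m\big(\overline B_{\rho_k}(x')\cap\{v>0\}\big)\le
\nu\big(\overline B_{\rho_k}(x')\big)\le M(r')/\log4\le\rho_k^{22}/2 .
\]
By Lemma \ref{lm:decay},
$M(r'-4\rho_k)\le\big(1-1/(6\log(1/\rho_k))\big)M(r')$. Repeat this
$\lceil\rho_k^{-1/2}\rceil$ times. Since $\rho_k\le2^{-30}$, we obtain
\[
M(r'-8\sqrt{\rho_k})\le2^{-22}M(r')\le\rho_{k+1}^{22}/2 .
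\]
As $8\sum_k\sqrt{\rho_k}<30\sqrt\rho$, induction gives $v(x)\le\rho_k^{22}$ for all
$k$.
\end{proof}

\begin{proposition}\label{pr:contact}
Assume {\rm(H3)}, and let $v$ be a local solution for $m$. Then $v$ vanishes in a
neighbourhood of $m$-a.e.\ point of $\{v=0\}$.
\end{proposition}
\begin{proof}
By the Besicovitch differentiation theorem, it suffices to consider a point $y$ as
in (H3) such that $m(B_r(y)\cap\{v>0\})=o(m(B_r(y)))$ as $r\to0$. For large $n$ the
function $v_n=v(y+r_n\cdot)/a_n$ is a local solution for $m_n$ in $B_2$. Let
$\nu_n$ be its Riesz measure. We have $m_n(B_1\cap\{v_n>0\})\to0$.

Let $\rho\le1/\Gamma$ be a small dyadic number, to be fixed in terms of $\Gamma$,
and put $L=\log(1/\rho)$. Take $n$ so large that
\begin{equation}\label{eq:small}
m_n(B_1\cap\{v_n>0\})\le\rho^{22}/2 .
\end{equation}
In $B_1$ write $v_n=H-G\nu_n$, where $H\ge0$ is harmonic. Let $\sigma\le m_n$ be as
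in \eqref{eq:charged} for the disc $\overline B_\rho(1/2)$, and put
$\sigma_0=\sigma\1_{\{v_n=0\}}$. Then $G\sigma_0\le4\rho^{22}L$, and so
\[
\int H\,d\sigma_0=\int G\nu_n\,d\sigma_0=\int_{B_1}G\sigma_0\,d\nu_n
\le4\rho^{22}L\Gamma .
\]
Since $\sigma_0$ has mass at least $\rho^{22}/2$, Harnack's inequality gives
$v_n\le H\le C\Gamma L$ on $\overline B_{3/4}$.

By \eqref{eq:small}, Lemma \ref{lm:decay} applies at every point of $A$. Apply it
$1/(32\rho)$ times, each time narrowing the annulus by $4\rho$ on both sides. We
get
\[
v_n\le C\Gamma L\exp\Big(-\frac1{192\rho L}\Big)\quad\text{on }\{3/8<|x|<5/8\}.
\]
Fix $\rho$ so that the right-hand side is at most $\rho^{22}/2$. By Lemma
\ref{lm:vanish}, $v_n=0$ on $\partial B_{1/2}$. By the maximum principle, $v_n=0$ in
$B_{1/2}$.
\end{proof}

\section{Harmonic balls}

For a bounded Borel set $\Lambda\ni z$ and a measure $m$, put
\[
v_\Lambda(x)=\int_\Lambda\log|x-y|\,m(dy)-m(\Lambda)\log|x-z|,\qquad x\ne z .
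\]
Unless stated otherwise, $m=\mu$.

\begin{definition}
$\Lambda$ is a \emph{subharmonic ball} centred at $z$ if $v_\Lambda\ge0$ on
$\C\setminus\{z\}$ and $v_\Lambda=0$ outside $\Lambda$.
\end{definition}

For open sets this is the usual potential form of a quadrature domain for
subharmonic functions \cite{Sakai}.

\begin{theorem}\label{th:exist}
Almost surely, the following holds for all $z\in\C$ and $t>0$.
\begin{enumerate}[\rm(i)]
\item There is a finely open subharmonic ball $\Lambda_t$ centred at $z$ with
$\mu(\Lambda_t)=t$ and $\Lambda_t=\{z\}\cup\{v_{\Lambda_t}>0\}$. Every subharmonic
ball with the same centre and mass contains $\Lambda_t$ and differs from it by a
$\mu$-null set.
\item The set $K_t=\overline{\Lambda_t}$ is connected and
$\mu(K_t\setminus\Lambda_t)=0$. If $f$ is subharmonic near $K_t$, then
$\int_{\Lambda_t}f\,d\mu\ge tf(z)$. In particular, \eqref{eq:mvp} holds.
\item The sets $\Lambda_t$ increase with $t$. With $K_0=\{z\}$, the map
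$t\mapsto K_t$ is continuous on $[0,\infty)$ in the Hausdorff metric.
\end{enumerate}
\end{theorem}
\begin{proof}
We work on the event where $\mu$ satisfies (H1)--(H5).

(i) Take $R=R_n$ and $a=a_n$ as in (H4), with $|z|\le R/8$. Let $(v,\nu)$ solve
OP$(B_R,\mu,z,t)$. Since $v\le tG_z$, we have $v(R\cdot)/a\le Ct/a$ on $A$. For
large $n$, (H4) and Lemma \ref{lm:vanish} give $v=0$ on $\partial B_{R/2}$. The
function $v$ tends to zero at $\partial B_R$, so by the maximum principle it
vanishes for $R/2\le|x|<R$.

Extend $v$ by zero. Then $v$ has compact support and
$\Delta v=2\pi(\nu-t\delta_z)$ in $\C$. Hence $\nu(\C)=t$ and
$v=tU^{\delta_z}-U^\nu$. Moreover, $(v,\nu)$ solves the obstacle problem in every
larger disc. By Proposition \ref{pr:op} it does not depend on $R$, and we denote it
by $(v_t,\nu_t)$.

Put $\Lambda_t=\{z\}\cup\{v_t>0\}$. By Proposition \ref{pr:contact},
$\mu(K_t\setminus\Lambda_t)=0$. Since $\nu_t$ vanishes outside $K_t$, we get
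$\nu_t=\mu\1_{\Lambda_t}$. So $v_t=v_{\Lambda_t}$, and $\Lambda_t$ is a subharmonic
ball. The function $v_t$ is finely continuous off $z$. At $z$ the fine limit of
$G\nu_t/G_z$ equals $\nu_t(\{z\})=0$ (see \cite[1.XI.4]{Doob}). Thus $\Lambda_t$ is
finely open.

If $\Lambda$ is another subharmonic ball of mass $t$ centred at $z$, then
$(v_\Lambda,\mu\1_\Lambda)$ solves the obstacle problem in every large disc. Hence
$v_\Lambda=v_t$ and $\mu\1_\Lambda=\nu_t$, which gives the last assertion.

(ii) Suppose that $K'$ is a nonempty open and closed part of $K_t$ not containing
$z$. Then $v_t\1_{K'}$ is a nonzero, nonnegative subharmonic function on $\C$ with
compact support. This is impossible, so $K_t$ is connected. For smooth $f$,
\[
\int f\,d\nu_t-tf(z)=\frac1{2\pi}\int v_t\,\Delta f\,dx .
\]
The inequality for general subharmonic $f$ follows by decreasing mollification.

(iii) Let $0\le s<t$, with $v_0=0$. By Proposition \ref{pr:op}, $v_s\le v_t$. Hence
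$\Lambda_s\subset\Lambda_t$ and $\nu_s\le\nu_t$. In any large disc,
\[
0\le v_t-v_s\le(t-s)G_z .
\]
Therefore $\Lambda_s\uparrow\Lambda_t$ as $s\uparrow t$, which gives left
continuity. If $F$ is a compact set disjoint from $K_s$, then $v_t\to0$ uniformly
near $F$ as $t\downarrow s$. By (H2) and Lemma \ref{lm:vanish}, $v_t=0$ on $F$ for
$t$ close to $s$. This gives right continuity.
\end{proof}

\begin{theorem}\label{th:geom}
Almost surely, the following holds for all $z\in\C$ and $t>0$.
\begin{enumerate}[\rm(i)]
\item $K_t$ is nowhere dense, and each of its nonempty relatively open subsets has
positive area. In particular, $\partial\Lambda_t=K_t$ has Hausdorff dimension $2$
and $\mu(\partial\Lambda_t)=t$.
\item $\C\setminus K_t$ has infinitely many components.
\item The set $\C\setminus\bigcup_{s>0}\Lambda_s$ is polar and contains a dense
$G_\delta$ set.
\end{enumerate}
\end{theorem}
\begin{proof}
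Suppose that $K_t$ contains a disc $B$. By Theorem \ref{th:exist}(ii),
$\mu\1_B\le\nu_t$. Since $U^{\nu_t}\le tU^{\delta_z}$, the function $V^\mu$ is
finite on $B\setminus\{z\}$. This contradicts (H5), so $K_t$ is nowhere dense.

A fine neighbourhood of a point of the plane contains arbitrarily small circles
about that point (see \cite[\S7.3]{AG}). So $\Lambda_t$ contains a sequence of
circles shrinking to $z$. Each annulus between two of them meets the dense set
$\C\setminus K_t$, which proves (ii). It also follows that $\{v_t>0\}$ is dense in
$K_t$. If $v_t(x)>0$, then by the submean inequality $\{v_t>0\}$ has positive area
in every disc about $x$. This completes the proof of (i).

By Baire's theorem, $\bigcap_n(\C\setminus K_n)$ is a dense $G_\delta$ set. Let
$x\ne z$ with $V^\mu(x)<\infty$, and fix a disc $D$ containing $x$ and $z$. The
function $v_s-sG_z+G\nu_s$ is harmonic in $D$, and it is nonnegative by the minimum
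principle. Hence $v_s(x)\ge sG_z(x)-G\mu(x)>0$ for large $s$. Since
$\{V^\mu=\infty\}$ is polar, (iii) follows.
\end{proof}

We now show that open harmonic balls cannot be used instead. Call
$(O_t)_{0<t\le t_0}$ a \emph{regular family} for $m$ centred at $z$ if:
\begin{enumerate}[(a)]
\item the $O_t$ are bounded open sets containing $z$ and increasing in $t$;
\item $m(O_t)=t$, and $O_t$ is the interior of $\overline{O_t}$;
\item $t\mapsto\overline{O_t}$ is right continuous in the Hausdorff metric;
\item each $O_t$ satisfies \eqref{eq:mvp} with $m$ in place of $\mu$.
\end{enumerate}
By \cite[Theorem 1.1]{BG1}, for $\gamma<2$ the measure $\mu^\gamma_h$ almost surely
has, about each point, a regular family defined for all $t>0$, with
$\mu_h^\gamma(\partial O_t)=0$.

\begin{lemma}\label{lm:family}
If $(O_t)_{0<t\le t_0}$ is a regular family for $m$, then $v_{O_{t_0}}\ge0$.
\end{lemma}
\begin{proof}
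Put $\nu=m\1_{O_{t_0}}$ and $\tau(x)=\inf\{t:x\in O_t\}$. The image of $\nu$ under
$\tau$ is Lebesgue measure on $[0,t_0]$. Disintegrate
$\nu=\int_0^{t_0}\omega_t\,dt$, where $\omega_t$ is a probability measure carried by
$\{\tau=t\}$. Then $m\1_{O_s}=\int_0^s\omega_t\,dt$.

If $\{\tau=t\}$ meets $O_t$, then $t=\inf\{s:B\subset O_s\}$ for some disc $B$ with
rational centre and radius. This happens for only countably many $t$. So
$\supp\omega_t\subset\C\setminus O_t$ for a.e.\ $t$.

Let $u\le t_0$ be rational and let $y\notin\overline{O_u}$ be a rational point. By
(d), $\int_0^sU^{\omega_t}(y)\,dt=sU^{\delta_z}(y)$ for all $s\le u$. In view of
(c), for a.e.\ $t$ we get $U^{\omega_t}=U^{\delta_z}$ at all rational points outside
$\overline{O_t}$. By (b) these points are dense in $\C\setminus O_t$. By lower
semicontinuity, $U^{\omega_t}\le U^{\delta_z}<\infty$ on $\supp\omega_t$.

The two potentials agree outside $\overline{O_{t_0}}$. So in a large disc their
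difference equals $G\omega_t-G_z$, and (D) gives $U^{\omega_t}\le U^{\delta_z}$
everywhere. Integrating in $t$ proves the lemma.
\end{proof}

\begin{theorem}\label{th:none}
Almost surely, no subharmonic ball for $\mu$ has an interior point, and there is no
regular family for $\mu$, whatever $z$ and $t_0$.
\end{theorem}
\begin{proof}
If $v_\Lambda\ge0$, then $V^\mu$ is finite at every interior point of $\Lambda$
other than $z$. By (H5), the interior of $\Lambda$ is empty. The second assertion
now follows from Lemma \ref{lm:family}.
\end{proof}

It remains to pass to the limit $\gamma\uparrow2$. This requires uniform versions of
Lemmas \ref{lm:H1} and \ref{lm:H2}.

\begin{lemma}\label{lm:uniform}
There is $\gamma_0\in[1,2)$ such that for every disc $B$ and $\eta>0$, uniformly in
$\gamma\in[\gamma_0,2)$,
\begin{gather}
P\Big(m^\gamma\big(\{y\in B:V_\delta^{m^\gamma}(y)>\eta\}\big)>\eta\Big)\to0
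\quad\text{as }\delta\to0,\label{eq:u1}\\
P\big(\varrho(m^\gamma,\overline B)<\rho\big)\to0\quad\text{as }\rho\to0 .
\label{eq:u2}
\end{gather}
\end{lemma}
\begin{proof}
By translation invariance we may take $B=B_{1/2}$. Let $\gamma\ge1$ and
$\theta=2-\gamma$. By Girsanov's theorem, under
$e^{-\gamma h_1(y)}\mu_h^\gamma(dy)P(dh)$ the point $y$ has Lebesgue measure as its
marginal, and $h^y$ has the law of $h+\gamma\log^+(1/|\cdot|)$. So
$\beta+2u-Y_u(y)$ is a Brownian motion with drift $\theta$. It stays positive with
probability $1-e^{-2\theta\beta}\le2\theta\beta$. Conditioned to do so, it is a
diffusion $Z^\gamma$ with drift $\theta\coth(\theta x)\ge1/x$, and hence can be
coupled so that $Z^\gamma\ge Z$. Therefore
\begin{equation}\label{eq:rootg}
E\Big[\1_{\Omega_\beta}\int_{B_{1/2}}\Phi(h^y)e^{-\gamma h_1(y)}m^\gamma(dy)\Big]
\le C\beta\,E\Phi(h^{*,\gamma}),
\end{equation}
where $h^{*,\gamma}$ is defined like $h^*$ with $Z^\gamma$ in place of $Z$, and $C$
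does not depend on $\gamma$.

The measure $\lambda^\gamma=|x|^{-q}m^\gamma_{h^\dagger}$ has a dilation invariant
law. As in Lemma \ref{lm:H1}, the choice $\Phi=1$ gives
$\sup_\gamma E\lambda^\gamma(S_0)^p<\infty$ for some $p>0$. Since $q\ge2\gamma$, on
$B_1\setminus\{0\}$ we have
\[
m^\gamma_{h^{*,\gamma}}(dx)\le e^{2\beta-Z_{\log(1/|x|)}}\lambda^\gamma(dx).
\]
By the proof of \eqref{eq:sum}, the tails of that series, with $\lambda^\gamma$ in
place of $\lambda$, tend to zero in probability uniformly in $\gamma$. So the same
is true of $V_\delta(0)$ for the measure $m^\gamma_{h^{*,\gamma}}$ as $\delta\to0$.
Now \eqref{eq:u1} follows from \eqref{eq:rootg}, Markov's inequality, Lemma
\ref{lm:barrier} and the finiteness of $\sup_B|h_1|$.

By \eqref{eq:aps}, \eqref{eq:u1}, (D) and \eqref{eq:markov} in $B_1$, there are
$\gamma_0<2$ and $\kappa>0$ such that \eqref{eq:kappa}, with $m^\gamma_{h^0}$ in
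place of $\mu_{h^0}$, has probability at least $1/2$ for all
$\gamma\in[\gamma_0,2)$. Moreover $s^qe^{\gamma\fh}\ge s^{10}$ whenever
$\fh\ge-3\log(1/s)$. Hence the proof of Lemma \ref{lm:H2} applies to $m^\gamma$,
with bounds which do not depend on $\gamma$. This gives \eqref{eq:u2}.
\end{proof}

\begin{theorem}\label{th:limit}
Fix $z\in\C$ and $t>0$. Let $O^\gamma$ be the harmonic ball of {\rm\cite{BG1}}
centred at $z$ with $\mu_h^\gamma$-mass $\sqrt{2\pi}\,(2-\gamma)t$. Then
$\overline{O^\gamma}\to K_t$ in probability, in the Hausdorff metric, as
$\gamma\uparrow2$.
\end{theorem}
\begin{proof}
The measure $m^\gamma$ satisfies (H1) by \eqref{eq:u1}. By Lemma \ref{lm:family},
\eqref{eq:mvp} and the equality $m^\gamma(\partial O^\gamma)=0$, the measure
$m^\gamma\1_{O^\gamma}$ gives the solution of OP$(D,m^\gamma,z,t)$ in every large
disc $D$. Its support is $\overline{O^\gamma}$. Likewise $\supp\nu_t=K_t$. Indeed,
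on a disc which avoids $z$ and has $\nu_t$-measure zero, $v_t$ is harmonic. It
cannot be positive there, since then $\nu_t=\mu$ on the disc, so it vanishes.

Suppose the theorem is false. Then there are $\varepsilon>0$ and
$\gamma_k\uparrow2$ such that $m_k=m^{\gamma_k}\to\mu$ almost surely, while for each
$k$ the Hausdorff distance between $\overline{O^{\gamma_k}}$ and $K_t$ exceeds
$\varepsilon$ with probability at least $\varepsilon$. By Lemma \ref{lm:uniform}
there are deterministic $\rho_j,\delta_j\in(0,1)$ such that for each $k$, with
probability at least $1-\varepsilon/2$,
\begin{equation}\label{eq:profile}
\varrho(m_k,\overline B_j)\ge\rho_j,\qquad
m_k\big(\{y\in B_j:V^{m_k}_{\delta_j}(y)>1/j\}\big)\le1/j
\qquad\text{for all }j\ge1 .
\end{equation}
With positive probability both events occur for infinitely many $k$. Fix such an
outcome and pass to that subsequence. We show that nevertheless
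$\overline{O^{\gamma_k}}\to K_t$ along a further subsequence.

\smallskip\noindent
Step 1. Choose $D=B_R$ with $K_t\subset B_{R/2}$ and $\mu(\partial D)=0$. Let
$(w_k,\pi_k)$ solve OP$(D,m_k,z,t)$. Along a subsequence, $\pi_k\to\pi\le\mu$ weakly
on $\overline D$, and $w_k\to w=tG_z-G\pi$ in $L^1(D)$. Clearly $w\ge0$. We claim
that $\pi=\mu$ on $\{w>0\}$.

Fix $j>R$ and put $\delta=\delta_j$. The kernel
$G^\delta(x,y)=G(x,y)-\log^+(\delta/|x-y|)$ is continuous on $D\times\overline D$.
Let $\alpha_k$ be the restriction of $m_k-\pi_k$ to
$D\cap\{V_\delta^{m_k}\le1/j\}$. At $\alpha_k$-a.e.\ point we have $w_k=0$, and so
\[
tG_z=G\pi_k\le G^\delta\pi_k+1/j .
\]
Let $\alpha$ be a weak limit point of $(\alpha_k)$. Since
$G^\delta\pi_k\to G^\delta\pi\le G\pi$ locally uniformly in $D$, we get $w\le1/j$ on
$\supp\alpha\cap D\setminus\{z\}$. By \eqref{eq:profile}, $\mu\1_D-\pi-\alpha$ is a
nonnegative measure of mass at most $1/j$. Hence $(\mu-\pi)(\{w>1/j\})\le1/j$.
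Letting $j\to\infty$ proves the claim. By Proposition \ref{pr:op},
$(w,\pi)=(v_t,\nu_t)$.

\smallskip\noindent
Step 2. By the submean inequality, $w_k\to0$ uniformly on compact subsets of
$D\setminus K_t$. By \eqref{eq:profile} and Lemma \ref{lm:vanish}, $w_k$ vanishes on
each such set for large $k$. In particular it vanishes on $\partial B_{R/2}$. As in
the proof of Theorem \ref{th:exist}, $(w_k,\pi_k)$ then solves the obstacle problem
in every larger disc, and so $\supp\pi_k=\overline{O^{\gamma_k}}$. Thus
$\overline{O^{\gamma_k}}$ eventually lies in any given neighbourhood of $K_t$. On the
other hand, $\pi_k\to\nu_t$ and $\supp\nu_t=K_t$, so every point of $K_t$ is a limit
of points of $\overline{O^{\gamma_k}}$. Hence $\overline{O^{\gamma_k}}\to K_t$, a
contradiction.
\end{proof}

\begin{corollary}
As $\gamma\uparrow2$, the radius of the largest disc contained in $O^\gamma$ tends
to zero in probability, while the diameter of $O^\gamma$ converges in probability
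to a positive limit.
\end{corollary}
\begin{proof}
This follows from Theorems \ref{th:limit} and \ref{th:geom}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} {\sc D.H. Armitage, S.J. Gardiner}, Classical Potential Theory.
Springer, London, 2001.

\bibitem{AB} {\sc N. Armstrong, I. Blank}, Strong and weak mean value sets for
elliptic operators: uniqueness and counterexamples. arXiv:2611.15988.

\bibitem{APS} {\sc J. Aru, E. Powell, A. Sep\'ulveda}, Critical Liouville measure as
a limit of subcritical measures. {\em Electron. Commun. Probab.} {\bf24} (2019).

\bibitem{BK1} {\sc J. Barral, A. Kupiainen, M. Nikula, E. Saksman, C. Webb},
Critical Mandelbrot cascades. {\em Comm. Math. Phys.} {\bf325} (2014) 685--711.

\bibitem{BK2} {\sc J. Barral, A. Kupiainen, M. Nikula, E. Saksman, C. Webb}, Basic
properties of critical lognormal multiplicative chaos. {\em Ann. Probab.} {\bf43}
(2015) 2205--2249.

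\bibitem{BP} {\sc N. Berestycki, E. Powell}, Gaussian Free Field and Liouville
Quantum Gravity. arXiv:2404.16642.

\bibitem{BG1} {\sc A. Bou-Rabee, E. Gwynne}, Harmonic balls in Liouville quantum
gravity. arXiv:2208.11795.

\bibitem{BG2} {\sc A. Bou-Rabee, E. Gwynne}, Internal DLA on mated-CRT maps.
arXiv:2211.04891.

\bibitem{Doob} {\sc J.L. Doob}, Classical Potential Theory and Its Probabilistic
Counterpart. Springer, New York, 1984.

\bibitem{DLYY} {\sc H. Duminil-Copin, C. Lucas, A. Yadin, A. Yehudayoff}, Containing
internal diffusion limited aggregation. {\em Electron. Commun. Probab.} {\bf18}
(2013).

\bibitem{DRSV1} {\sc B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas}, Critical
Gaussian multiplicative chaos: convergence of the derivative martingale.
{\em Ann. Probab.} {\bf42} (2014) 1769--1808.

\bibitem{DRSV2} {\sc B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas},
Renormalization of critical Gaussian multiplicative chaos and KPZ relation.
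{\em Comm. Math. Phys.} {\bf330} (2014) 283--330.

\bibitem{GS} {\sc S.J. Gardiner, T. Sj\"odin}, Partial balayage and the exterior
inverse problem of potential theory. In: Potential Theory and Stochastics in Albac,
Theta, Bucharest, 2009, 111--123.

\bibitem{GR} {\sc B. Gustafsson, J. Roos}, Partial balayage on Riemannian manifolds.
{\em J. Math. Pures Appl.} {\bf118} (2018) 82--127.

\bibitem{HS} {\sc H. Hedenmalm, S. Shimorin}, Hele-Shaw flow on hyperbolic surfaces.
{\em J. Math. Pures Appl.} {\bf81} (2002) 187--222.

\bibitem{HRV} {\sc Y. Huang, R. Rhodes, V. Vargas}, Liouville quantum gravity on the
unit disk. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf54} (2018)
1694--1730.

\bibitem{Pow} {\sc E. Powell}, Critical Gaussian multiplicative chaos: a review.
{\em Markov Process. Related Fields} {\bf27} (2021) 557--606.

\bibitem{RY} {\sc D. Revuz, M. Yor}, Continuous Martingales and Brownian Motion,
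3rd ed. Springer, Berlin, 1999.

\bibitem{RV} {\sc R. Rhodes, V. Vargas}, Liouville Brownian motion at criticality.
{\em Potential Anal.} {\bf43} (2015) 149--197.

\bibitem{Sakai} {\sc M. Sakai}, Quadrature Domains. Lecture Notes in Math. 934,
Springer, Berlin, 1982.

\bibitem{SS} {\sc H. Shahgholian, T. Sj\"odin}, Harmonic balls and the two-phase
Schwarz function. {\em Complex Var. Elliptic Equ.} {\bf58} (2013) 837--852.

\bibitem{Wong} {\sc M.D. Wong}, Tail universality of critical Gaussian multiplicative
chaos. arXiv:1912.02755.

\end{thebibliography}
\end{document}
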